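\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Shi}{\mathcal{S}}
\DeclareMathOperator{\Cat}{Cat}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}

\title{Free filtrations of ideal-Shi restrictions\\
and the failure of inductive freeness in type $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abe and Terao proved that the ideal-Shi arrangements are free and fit into saturated free filtrations. We show that the restrictions arising along these filtrations all have saturated free filtrations of their own if and only if the root system is not $E_8$. We also show that the extended Shi and Catalan arrangements of type $E_8$ are not inductively free for any $k\ge3$.
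\end{abstract}

\section{Introduction}

Fix an irreducible crystallographic root system $\Phi$ of rank $\ell$, viewed as a set of linear forms on a Euclidean space $E$, and a positive system $\Phi^+$. An \textbf{ideal} is a lower set of the root poset $\Phi^+$. In $E\oplus\R$, with last coordinate $z$, put $H_z:=\{z=0\}$ and $H_\beta^j:=\{\beta=jz\}$ for $\beta\in\Phi$, $j\in\Z$. The Catalan ($k\ge0$), Shi and \textbf{ideal-Shi} ($k\ge1$) arrangements are
\begin{align*}
\Cat^k&:=\{H_z\}\cup\{H_\beta^j\mid\beta\in\Phi^+,\ -k\le j\le k\},\\
\Shi^k&:=\{H_z\}\cup\{H_\beta^j\mid\beta\in\Phi^+,\ -k<j\le k\},\\
\Shi^k_{+I}&:=\Shi^k\cup\{H_\beta^{-k}\mid\beta\in I\},\qquad
\Shi^k_{-I}:=\Shi^k\setminus\{H_\beta^{k}\mid\beta\in I\},
\end{align*}
where $I$ is an ideal. For an arrangement $\A$ and a hyperplane $H$, let $\A\cap H$ be the set of \textbf{traces} $K\cap H$ with $K\in\A\setminus\{H\}$.

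A \textbf{saturated free filtration} of $\A$ is an ordering $H_1,\dots,H_n$ of $\A$ such that every $\A_i=\{H_1,\dots,H_i\}$ is free. Abe and Terao \cite{AT} proved that all ideal-Shi arrangements are free and have such filtrations. \textbf{Inductive freeness} is the stronger, recursive requirement that some such filtration have every $\A_i\cap H_i$ inductively free. In particular these restrictions must have saturated free filtrations themselves.

\begin{defi}
An \textbf{ideal-Shi restriction of level $k$} is an arrangement $\Shi^k_{+I}\cap H_\gamma^{-k}$ or $\Shi^k_{-I}\cap H_\gamma^{k}$, where $\gamma$ is a maximal element of an ideal $I$.
\end{defi}

These are the restrictions determined by two ideal-Shi arrangements that differ by one hyperplane. Our results are as follows.

\begin{thrm}\label{main}
If $\Phi\ne E_8$, then every ideal-Shi restriction has a saturated free filtration. For $\Phi=E_8$ this holds at level $1$.
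\end{thrm}

The exception is necessary.

\begin{thrm}\label{neg}
If $\Phi=E_8$, then no ideal-Shi restriction of level $k\ge3$ has a saturated free filtration.
\end{thrm}

Choosing a different filtration of the ideal-Shi arrangement does not avoid the obstruction.

\begin{thrm}\label{nif}
If $\Phi=E_8$, then no ideal-Shi arrangement containing $\Shi^3$ is inductively free. In particular $\Shi^k$ and $\Cat^k$ are not inductively free for $k\ge3$.
\end{thrm}

\begin{rmk}
The freeness of $\Shi^k$ and $\Cat^k$ is due to Yoshinaga \cite{Y}. The free arrangements between them were characterized by Yoshinaga \cite{Y2} in the simply-laced case and by Abe and Tran \cite{ATr} in general. Inductive freeness is known for Weyl arrangements and their ideal subarrangements in all types \cite{BC,CRS}, and for $\Cat^k$ and $\Shi^k$ in type $A$ \cite{ER,Ath}. In all types $\Shi^k$ is divisionally free \cite{A} and flag-accurate \cite{MRT}.

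Hoge and R\"ohrle \cite{HR} found, by computer, two arrangements that have saturated free filtrations but are neither inductively nor divisionally free. Theorem \ref{nif} gives infinitely many divisionally free arrangements that have such filtrations and are not inductively free.
\end{rmk}

\begin{rmk}
Level $2$ in type $E_8$ is the only case that Theorems \ref{main} and \ref{neg} leave open. Theorem \ref{main} stops short of inductive freeness. We do not decide that property in types $F_4$, $E_6$, $E_7$, or below $\Shi^3$ in type $E_8$.
\end{rmk}

Section 2 collects the tools we need, and \S3 proves Theorem \ref{main}. Section 4 derives numerical conditions for freeness on a hyperplane in type $E_8$. They are used in \S5 to prove Theorems \ref{neg} and \ref{nif}.

\section{Preliminaries}

We follow the terminology of \cite{OT}. For $H\notin\A$ put $d(\A,H):=|\A|-|\A\cap H|$. We call $\Sigma\subseteq\Phi^+$ free if the arrangement $\{\ker\beta\mid\beta\in\Sigma\}$ is free. Ideals are free by \cite{ABCHT}.

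\begin{thrm}[Terao; {\cite[4.37, 4.46, 4.51, 4.137]{OT}}]\label{terao}
(1) The localizations of a free arrangement are free, and its exponents are the roots of its characteristic polynomial.

(2) If $\A$ and $\A\cup\{H\}$ are free, then so is $\A\cap H$. The exponent $d(\A,H)$ of $\A$ is raised by one in $\A\cup\{H\}$ and omitted in $\A\cap H$; the others are unchanged.

(3) If $\A\cap H$ is free, and one of $\A$, $\A\cup\{H\}$ is free with exponents containing $\exp(\A\cap H)$, then both are free.
\end{thrm}

\begin{thrm}[{\cite[Theorem 4.1]{AY2}}]\label{crit}
An arrangement $\A$ in dimension at least four is free if, for some $H\in\A$, its Ziegler restriction onto $H$ is free and so are its localizations at all codimension three flats contained in $H$.
\end{thrm}

The next result is due to Abe and Yoshinaga \cite{AY} for constant $\kappa$. In general it comes from the shift isomorphisms given by the universal derivations of \cite{ATW,Wak}.

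\begin{thrm}\label{shift}
Let $\kappa:\Phi^+\to\Z_{\ge0}$ depend only on the root length, and let $\Sigma\subseteq\Phi^+$ be free. Then the Weyl arrangement is free with multiplicity $2\kappa+\mathbf1_\Sigma$ and, if $\kappa>0$, with multiplicity $2\kappa-\mathbf1_\Sigma$.
\end{thrm}

\begin{thrm}[\cite{Shi}]\label{shi}
For each ideal $I$, the open dominant chamber contains a point at which $\beta<1$ for $\beta\in I$ and $\beta>1$ for $\beta\in\Phi^+\setminus I$.
\end{thrm}

We also use a variant of Terao's addition argument.

\begin{lem}\label{transfer}
Let $\A\subseteq\C$ and $H\notin\C$. If $\A$, $\C$ and $\C\cup\{H\}$ are free and $d(\A,H)=d(\C,H)$, then $\A\cup\{H\}$ and $\A\cap H$ are free.
\end{lem}

\begin{proof}
Let $H=\ker\alpha_H$ and $d=d(\A,H)$. By Theorem \ref{terao}(2), some derivation of degree $d$ in $D(\C)\subseteq D(\A)$ is not tangent to $H$. By \cite[4.41]{OT} there is a form $B$ of degree $d$ with $\theta(\alpha_H)\in(\alpha_H,B)$ for all $\theta\in D(\A)$. Derivations of lower degree are therefore tangent to $H$. Hence $D(\A)$ has a homogeneous basis $\theta_1,\theta_2,\dots$ with $\theta_1(\alpha_H)\equiv B$ modulo $\alpha_H$. Subtract multiples of $\theta_1$ to make the other $\theta_i$ tangent to $H$, and apply Saito's criterion to $\alpha_H\theta_1,\theta_2,\dots$.
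\end{proof}

\section{Proof of Theorem \ref{main}}

Central arrangements in dimension at most two are free, so assume $\ell\ge3$. Write $\A\preceq\B$ if $\B$ is reached from $\A$ by adding one hyperplane at a time, with all arrangements in the chain free. For $\alpha\in\Phi$ put
\[
\D^k_\alpha:=\Cat^{k-1}\cap H_\alpha^k .
\]
Up to linear isomorphism, this depends only on $k$ and the length of $\alpha$.

\begin{lem}\label{link}
Let $\mathcal R$ be an ideal-Shi restriction of level $k$ in the hyperplane $H_\alpha^k$, where $\alpha\in\Phi$. Then $\D^k_\alpha\preceq\mathcal R\preceq\Cat^k\cap H_\alpha^k$.
\end{lem}

\begin{proof}
For generic $c\in E$ let
\[
\A(c):=\Cat^{k-1}\cup\{H_\beta^k\mid\beta\in\Phi,\ \beta(c)>\alpha(c)\}.
\]
Both $\A(c)$ and $\A(c)\cup\{H_\alpha^k\}$ are ideal-Shi arrangements for the positive system defined by $c$. Hence $\A(c)\cap H_\alpha^k$ is free.

Suppose that $\mathcal R$ comes from $I$ and $\gamma=\pm\alpha$. Join the points given by Theorem \ref{shi} for $I$ and $I\setminus\{\gamma\}$, and choose $c$ generic near the point of this segment where $\gamma=1$. Then $\mathcal R=\A(c)\cap H_\alpha^k$.

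Now move $c$ along $c+\R\alpha^\vee$. If $\beta\ne\alpha$ and $(\beta,\alpha)>0$, then $H_\beta^k$ has the same trace as $H^0_{\beta-\alpha}\in\Cat^{k-1}$ and may be ignored. The forms $\beta-\alpha$ with $(\beta,\alpha)\le0$ decrease strictly along the line. They are pairwise non-proportional, as one sees in $A_1\times A_1$, $A_2$ and $B_2$, so they change sign one at a time. This gives the required chain.
\end{proof}

It remains to filter $\D^k_\alpha$. Projection to $E$ identifies $\D^1_\alpha$ with the Weyl arrangement, which is filtered by ideals. This settles level $1$ in every type.

\begin{prop}\label{ade}
If $\Phi\neq E_8$ is simply-laced, then $\emptyset\preceq\D^k_\alpha$ for all $k\ge1$.
\end{prop}

\begin{proof}
We pass from $k$ to $k+1$. Since $\Phi\ne E_8$, we may take $\alpha$ to be a simple root with coefficient one in the highest root $\theta$. Let $\lambda$ be the corresponding fundamental coweight, and put
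\[
I_0:=\{\beta\in\Phi^+\mid\beta(\lambda)=0\},\qquad H:=H_\alpha^{k+1}.
\]
The arrangement $\Cat^k\cup\{H\}$ is free, being conjugate to $\Shi^{k+1}_{-(\Phi^+\setminus\{\theta\})}$.

Let $\beta\neq\alpha$ be a root with $\beta(\lambda)=1$. Then $\beta+\alpha\notin\Phi$. So either $\beta\perp\alpha$, or $\beta-\alpha$ is a root which equals $-(2k+1)z$ on $H_\beta^{-k}\cap H$. In both cases no other member of $\Cat^k$ has the same trace on $H$ as $H_\beta^{-k}$. By Lemma \ref{transfer}, $\Shi^k_{+I}\cap H$ is free for every ideal $I\supseteq I_0\cup\{\alpha\}$. Since $H_\alpha^{-k}$ and $H_z$ have the same trace, we obtain $\Shi^k_{+I_0}\cap H\preceq\D^{k+1}_\alpha$.

The map $(v,z)\mapsto(z\lambda-v,z)$ preserves $\Shi^k_{+I_0}$ and sends $H$ to $H_\alpha^{-k}$. Thus $\Shi^k_{+I_0}\cap H$ is isomorphic to an ideal-Shi restriction of level $k$. Lemma \ref{link} and induction finish the proof.
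\end{proof}

\begin{prop}\label{bcf}
If $\Phi$ is $B_\ell$, $C_\ell$ or $F_4$, then $\emptyset\preceq\D^{k+1}_\alpha$ for all $k\ge1$.
\end{prop}

\begin{proof}
Take $\alpha$ dominant and put $H:=H_\alpha^{k+1}$. Let $\Phi_1$ consist of the roots of the same length as $\alpha$, and let $\Phi_2:=\Phi\setminus\Phi_1$. We will remove the hyperplanes belonging to $\Phi_2$. After rescaling $\Phi_1$ and $\Phi_2$ separately, $(\Phi_1,\Phi_2,\alpha)$ is one of
\begin{gather*}
(\{\pm e_i\},D_\ell,e_1),\qquad(D_\ell,\{\pm e_i\},e_1+e_2),\\
(\{\pm e_i,\tfrac12(\pm e_1\pm e_2\pm e_3\pm e_4)\},D_4,e_1).
\end{gather*}
List the roots $e_i$, or $e_i\pm e_j$ ($i<j$), of $\Phi_2^+$ by decreasing $i$ and then by increasing height. Below, $I$ denotes an initial segment of this list. Each such $I$ is an ideal of $\Phi_2^+$, and $I^*:=\Phi_2^+\cap\alpha^\perp$ is one of them.

\smallskip\noindent
\textit{Claim 1. The set $\Phi_1^+\cup I$ is free. If $I\subseteq I^*$ or $I=\Phi_2^+$, it stays free when $\alpha$ is deleted.}

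For $I=\Phi_2^+$ both sets correspond to ideals of $\Phi$ or of its dual. In the first of the three cases the remaining arrangements are supersolvable. In the second, the exponents are $(1,3,\dots,2\ell-3,\ell+|I|-1)$ by \cite[\S6.4]{OT}. For $I\subseteq I^*$ the restriction to $\ker\alpha$ is of the same kind, with $\ell-1$ and $|I|+1$ in place of $\ell$ and $|I|$. So Theorem \ref{terao}(3) applies.

In the third case start with $\Phi_1^+$, whose exponents are $(1,3,3,5)$, and add the roots in order. When $e_i\pm e_j$ is added, the restriction is the $B_3$ arrangement together with $p=6-2i$ of the four planes $x_1\pm x_2\pm x_3=0$. Each of these planes carries six traces, so the restriction is free with exponents $(1,5,3+p)$. By addition we obtain successively the exponents
\[
(1,3,5,a)_{3\le a\le5},\qquad(1,5,5,a)_{3\le a\le7},\qquad(1,5,7,a)_{5\le a\le11}.
\]
Without $\alpha$ we start from $(1,3,3,4)$. The restrictions for $i=3,2$ lose a plane carrying $4$, respectively $6$, traces. They have exponents $(1,3,4)$ and $(1,4,5)$, and addition applies again. This proves Claim 1.

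\smallskip
For $0\le j\le k$ put
\[
\C^j_{\pm I}:=\Cat^k(\Phi_1)\cup\Shi^j_{\pm I}(\Phi_2),
\]
where $\Shi^0_{+I}:=\{H^0_\beta\mid\beta\in I\}$ and the minus sign requires $j\ge1$. These interpolate between Shi--Catalan arrangements of \cite{AT2}. Write $\C^j:=\C^j_{+\Phi_2^+}$.

\smallskip\noindent
\textit{Claim 2. The arrangements $\C^j_{\pm I}$ and $\C^j\cup\{H\}$ are free. So is $\C^j_{-I}\cup\{H\}$ for $I\subseteq I^*$.}

Their Ziegler restrictions onto $H_z$ are free by Claim 1 and Theorem \ref{shift}, with $\kappa=(k,j)$, $(k+1,j)$ or $(k+1,j+1)$ on $(\Phi_1,\Phi_2)$. By Theorem \ref{crit} it suffices to examine rank two subsystems. Type $A_1\times A_1$ gives supersolvable arrangements. Type $A_2$ gives ideal-Shi arrangements or cones over central line arrangements.

In type $B_2$, with positive roots $x,y,x\pm y$, we count points in the plane $z=1$. Put $d=2k+2j+1$. For $\beta\in\Phi_2^+$, the line $\beta=\mp j$ meets the other lines of $\C^j_{\pm I}$ in exactly $d$ points. Indeed, if $\beta$ is short, the other coordinate runs through $[-k-j,k+j]\cap\Z$. If $\beta$ is long, there are $2k+j+1$ integral and $j$ half-integral points. Start from the exponents $(1,2k+1,2k+1)$ of $\C^0_{+\emptyset}$. Addition shows that the $\C^j_{-I}$ are free with exponents $(1,d,a)$, $d-2\le a\le d$, and the $\C^j_{+I}$ with $d\le a\le d+2$.

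If the subsystem contains $\alpha$, then $H$ is $x=k+1$ or $x+y=k+1$. This line meets $\C^j_{-I}$ in $d$ points and $\C^j$ in $d+2$ points, so it can be added. This proves Claim 2.

\smallskip
The same coordinates show two more facts about $\beta\in\Phi_2^+$. First, no other member of $\C^j$ has the trace of $H_\beta^{-j}$ on $H$. So every $\C^j_{+I}\cap H$ is free by Lemma \ref{transfer}. Second, if $\beta\notin I^*$ and $1\le j\le k$, the trace of $H^j_\beta$ lies in $\Cat^k(\Phi_1)\cap H$. So $\C^j_{-I^*}\cap H=\C^{j-1}\cap H$. Together with Claim 2 this gives
\[
\Cat^k(\Phi_1)\cap H\preceq\C^0\cap H\preceq\dots\preceq\C^k\cap H=\D^{k+1}_\alpha .
\]
If $\Phi_1$ has type $D_\ell$, the first term is filtered by Proposition \ref{ade}. If it has type $A_1^\ell$, every subarrangement of the first term containing $H_z\cap H$ is supersolvable.
\end{proof}

Theorem \ref{main} follows from Lemma \ref{link} and Propositions \ref{ade} and \ref{bcf}.

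\section{Numerical conditions in type $E_8$}

Let $\alpha$ be a root of $E_8$. The roots other than $\pm\alpha$ restrict on $\ker\alpha$ to the $126$ \textbf{roots} of $E_7$ and to $56$ \textbf{weights}. We call all of these \textbf{directions}. Choose forms $e_1,\dots,e_8$ with $\sum e_i=0$ and $(e_i,e_j)=\delta_{ij}-\frac18$. The weights are $\pm ij$, where $ij:=e_i+e_j$. The roots are $e_i-e_j$ and $e_i+e_j+e_k+e_l$. Non-proportional weights have inner product $\pm\frac12$.

We use three configurations.
\begin{itemize}
\item A \textbf{triangle} is a triple of directions with sum zero, taken up to sign. It is \textbf{pure} (three roots) or \textbf{mixed} (two weights and a root).
\item A \textbf{clique} is a set of weights with pairwise inner products $\frac12$. Up to sign, the span of a clique $\{u,v,w\}$ contains only the directions $u,v,w,u-v,u-w,v-w$. They form four triangles.
\item A \textbf{tetrad} is a set of four weights with pairwise inner products $-\frac12$. Their sum is zero. Up to sign, their span contains only these weights and three roots, their pairwise sums. These form six triangles, two through each root.
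\end{itemize}
The last two spans come from subsystems $A_4$ and $D_4$ containing $\alpha$. Any two or three weights with pairwise inner products $-\frac12$ lie in a tetrad.

After a translation by a coweight, the traces on $H_\alpha^j$ of the affine Weyl hyperplanes become $\{z=0\}$ and $\{\beta=nz\}$, with $\beta$ a direction and $n\in\Z$. A \textbf{deformation} is a finite set $\B$ of these hyperplanes that contains $\{z=0\}$. Put
\[
J_\beta:=\{n\mid\{\beta=nz\}\in\B\},\qquad m(\beta):=|J_\beta| .
\]
An \textbf{interval} is a nonempty set of consecutive integers. If $J_\beta$ is an interval, let $\sigma(\beta):=\min J_\beta+\max J_\beta$, so that $\sigma(\beta)\equiv m(\beta)+1\pmod2$.

A triangle with multiplicities $m_1,m_2,m_3$ has \textbf{perimeter} $M=m_1+m_2+m_3$ and three \textbf{slacks} $M-2m_i$. Its sets $J_1,J_2,J_3$ define an affine line arrangement, with characteristic polynomial $t^2-Mt+b$, say. The next lemma extends a computation in \cite[\S3]{Y2}.

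\begin{lem}\label{plane}
Suppose that $J_1,J_2$ are intervals and all three slacks are at least $-1$. Then $b\ge\lfloor M^2/4\rfloor$. If the cone is free, then:

(1) its exponents are $(1,\lfloor M/2\rfloor,\lceil M/2\rceil)$, and for $M\ge6$ deleting $\{z=0\}$ destroys freeness;

(2) if the slacks are positive, $J_3$ is an interval;

(3) if the slacks are nonnegative and $J_3$ is an interval, $|\sigma_1+\sigma_2+\sigma_3|\le1$.
\end{lem}

\begin{proof}
Let $f(n)$ count the pairs in $J_1\times J_2$ with sum $-n$. Then
\[
b=m_1m_2+m_1m_3+m_2m_3-\sum_{n\in J_3}f(n).
\]
For an integer $p$ with $0\le p\le\min(m_1,m_2)$ we have $\sum_n\max(f(n)-p,0)=(m_1-p)(m_2-p)$. Hence $b\ge(m_3+p)(m_1+m_2-p)$, with equality exactly when
\begin{equation}\label{sand}
\{f>p\}\subseteq J_3\subseteq\{f\ge p\}.
\end{equation}
The slack condition lets us take $m_3+p$ to be one of $\lfloor M/2\rfloor$, $\lceil M/2\rceil$. This proves the bound. Freeness forces equality, and (1) follows from Theorem \ref{terao}, since the restriction to $\{z=0\}$ has exponents $(1,2)$.

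For (2) and (3) take $p=\lceil M/2\rceil-m_3$, renumbering in (3) so that $m_3$ is smallest. Then $1\le p\le\min(m_1,m_2)$. The set $\{f\ge p\}$ is an interval centred at $-(\sigma_1+\sigma_2)/2$. It has $m_3$ elements if $M$ is odd and $m_3+1$ if $M$ is even. Thus \eqref{sand} gives (3), and (2) for odd $M$. If $M$ is even and the slacks are positive, $\{f>p\}$ is this interval without its two ends, which gives (2).
\end{proof}

In the span of a three-element clique or of a tetrad, let $q$ be the number of triangles of odd perimeter. For a clique $\{u,v,w\}$ put
\[
s_1=m(u)+m(v-w),\quad s_2=m(v)+m(u-w),\quad s_3=m(w)+m(u-v).
\]
For a tetrad let $w_1,\dots,w_4$ be the multiplicities of its weights and $W$ their sum. Let $R$ be the sum of the multiplicities of its three roots.

\begin{lem}\label{ineq}
Consider such a span in a free deformation. Suppose that all its slacks are at least $-1$, and that its sets $J_\beta$ are intervals with at most one exception $\pm\beta$. Then, respectively,
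\begin{gather}
\sum_{i<j}(s_i-s_j)^2\le3q,\label{A}\\
(R-W/2)^2+3\sum_i(w_i-W/4)^2\le3q/2 .\label{N}
\end{gather}
\end{lem}

\begin{proof}
The affine arrangement given by the span has characteristic polynomial $t^3-b_1t^2+b_2t-b_3$. Its roots are real, so $6b_2-2b_1^2\le0$. Here $b_1$ is the total multiplicity. By Lemma \ref{plane},
\[
b_2\ge\sum m(\beta)m(\gamma)+\frac14\sum M^2-\frac q4 ,
\]
where the first sum is over the three orthogonal pairs of directions and the second is over the triangles. Substituting and expanding gives \eqref{A} and \eqref{N}.
\end{proof}

Inequality \eqref{A} is the $A_3$ case of DiPasquale's inequality \cite{DiP}. It implies $|s_i-s_j|\le2$. For a clique, $q$ is even. For a tetrad, $q=3$ whenever $W$ is odd. So \eqref{N} allows only the following patterns $(w_1,\dots,w_4)$, up to order and addition of a constant:
\begin{equation}\label{table}
\begin{array}{c|c}
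\text{pattern}&\text{upper bound for }|R-W/2|\\ \hline
(0,0,0,0)&\sqrt{3q/2}\le3\\
(0,0,0,1),\ (0,1,1,1)&3/2\\
(0,0,1,1)&2\\
(0,1,1,2)&1\\
(0,0,0,2),\ (0,2,2,2)&0,\ \text{and }q=6
\end{array}
\end{equation}
In particular the multiplicities of any two weights differ by at most $2$, and $|R-W+2w_i|\le3$.

\begin{lem}\label{slack}
Suppose that \eqref{A} and \eqref{N} always hold and that all weights have multiplicity at least $7$. Then mixed triangles have positive slacks and pure triangles have nonnegative slacks. Each weight $x$ lies in a triangle whose slacks stay positive when $m(x)$ is lowered by one.
\end{lem}

\begin{proof}
Fix $x$. The $27$ weights $y$ with $(x,y)=\frac12$, joined when their inner product is $\frac12$, form the Schl\"afli graph, which has diameter two. Consider the slack
\[
g(y):=m(x)+m(x-y)-m(y).
\]
For adjacent $y,u$, the differences between $g(y)$, $g(u)$ and the pure slack $m(x-y)+m(x-u)-m(y-u)$ are of the form $s_i-s_j$. They are therefore at most $2$.

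Choose a tetrad $\{-x,u,u',u''\}$. Taking inner products with $y$ shows that one of $u',u''$ is adjacent to $y$. Also $g(u)+g(u')+g(u'')$ is within $3$ of $2m(x)$, by the last inequality before the lemma. Hence
\[
|g(u)+2g(y)-2m(x)|\le9 .
\]
Since $m(x)\ge7$ and $|g(u)-g(y)|\le2$, it follows that
\[
g(y)\ge1,\qquad\max(g(y),g(u))\ge2,\qquad2m(x)-g(y)\ge2 .
\]
Every mixed slack has the form $g(y)$ or $2m(x)-g(y)$ for some $x,y$, and every pure slack has the form above. This proves the first assertion. For the second, take the triangle of $x$ and a weight $y$ with $g(y)\ge2$.
\end{proof}

\section{Proofs of Theorems \ref{neg} and \ref{nif}}

The idea is to watch the multiplicities of the weights fall from $8$ to $7$. We show that $\sigma$ is almost linear at both ends of this passage. The two linear functions then differ by $\pm1$ on every weight, which is impossible.

Let $m$ be an integer-valued function on the directions with $m(-\beta)=m(\beta)$, now allowed to be negative. Let $\sigma$ be an integer-valued function on the weights with $\sigma(-w)=-\sigma(w)$. For a tetrad, let $T$ be the sum of $\sigma$ over its weights. Call $(m,\sigma)$ \textbf{admissible} if \eqref{A} and \eqref{N} always hold and every tetrad satisfies
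\begin{equation}\label{T}
T\equiv W\pmod2,\qquad|T|\le2,\qquad|T|=2\ \Rightarrow\ q=0 .
\end{equation}
Let $\nu$ be $2$ on roots and $3$ on weights. Replacing $m$ by $\pm m+j\nu$, $j\in\Z$, preserves admissibility.

\begin{prop}\label{key}
Let $(m,\sigma)$ and $(m',\sigma')$ be admissible pairs that agree outside $\pm x$, where $x$ is a weight with $m(x)=1$ and $m'(x)=0$. Suppose that $m(w)\in\{1,2\}$ for all weights $w$, and that no tetrad has $m'$-values $(0,2,2,2)$. Then there is a linear function $L$ with
\[
|\sigma(w)-L(w)|=m(w)-1\quad\text{for every weight }w .
\]
\end{prop}

\begin{proof}
Let $A$ be the set of weights $a$ with $m(a)=2$ and $(a,x)=\frac12$. Two of them with inner product $-\frac12$ would lie in a tetrad with $-x$, and \eqref{table} would force its $m'$-values to be $(0,2,2,2)$. So $A\cup\{x\}$ is a clique.

Call a choice of $e_1,\dots,e_8$ \textbf{good} if $A\subseteq\{18,\dots,78\}$ and one of the following holds:
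\begin{itemize}
\item[(a)] $x\in\{18,\dots,78\}$;
\item[(b)] $A=\{18,\dots,58\}$ and $x=-67$, up to renumbering $1,\dots,7$;
\item[(c)] every tetrad with $|T|=2$ contains $\pm x$.
\end{itemize}
The Weyl group of $E_7$ is transitive on cliques of each size at most five, and only $68$, $78$ and $-67$ extend the clique $\{18,\dots,58\}$. So (a) or (b) can be arranged. For a good choice, $m=1$ on $K:=\{\pm ij\mid i,j\le7\}$.

Call a tetrad \textbf{bad} if $|T|=2$, and call a root even or odd according to its multiplicity. We use four facts, which follow from \eqref{A}--\eqref{table} and \eqref{T}.
\begin{itemize}
\item[(F1)] A bad tetrad has $m$-values $(1,1,1,1)$, even roots, and $R=2$. (Its values are equal because $q=0$, and at most two of its weights lie in $\pm A$.) Every other tetrad with even $W$ has $T=0$.
\item[(F2)] Let $\{u,v,w\}$ be a clique with $m(u)=m(v)=1$ and $u-v$ even. Then $q\le2$, so the triple
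\[
\langle u,v,w\rangle:=\bigl(m(u-v)+m(w)-1,\ m(u-w),\ m(v-w)\bigr)
\]
is \textbf{tight}: its entries differ by at most $2$, and if two differ by $2$, the third is their mean. If also $m(w)=1$ and the entries are even, they are equal.
\item[(F3)] A tetrad containing $\pm x$ has $R\le3$. (Apply \eqref{table} to $m'$.)
\item[(F4)] A tetrad with values $(1,1,1,2)$ has $1\le R\le4$. One with values $(1,1,1,1)$ and at least two even roots has $1\le R\le3$.
\end{itemize}

Write $[ij]:=m(e_i-e_j)$ and $[ijkl]:=m(e_i+e_j+e_k+e_l)$. The latter is unchanged on passing to the complementary indices. The tetrads and their root multiplicities are, up to sign,
\begin{align*}
(ab,cd,-ad,-cb)&:\quad[ac],\ [bd],\ [abcd],\\
(ab,cd,ij,kl)&:\quad[abcd],\ [abij],\ [abkl].
\end{align*}
Let $T(a,c;b,d)$ be the value of $T$ on the first one. Then $T(a,c;b,d)=T(b,d;a,c)$, and
\begin{align*}
T(a,c;b,d)&=T(a,f;b,d)+T(f,c;b,d),\\
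T(a,c;b,f)&=T(a,f;b,c)+T(f,c;b,a).
\end{align*}

\noindent
\textit{Claim 1. For a good choice, $K$ contains no bad tetrad.}

Suppose that it contains one. For $a,c\le7$ write $a\sim c$ if $T(a,c;b,d)=0$ for all other $b,d\le7$. The identities above show that this is an equivalence relation. If $a\not\sim c$, then $[ac]$ is even by (F1).

We first show that there are exactly two classes. Suppose there are more. For $a,b,c$ in distinct classes, (F2) applied to $\{ad,bd,cd\}$ gives $[ab]=[ac]=[bc]$. Hence $[ac]$ has one value $\mu$ on all inequivalent pairs.

Take $T(a,c;b,d)\ne0$ and a fifth index $f\le7$. Suppose that $f\not\sim a$ and $f\not\sim c$. By the first displayed identity we may assume $T(a,f;b,d)\ne0$. Then (F1) gives $\langle cd,-ab,fd\rangle=(2-2\mu,\mu,2-2\mu)$, and (F2) gives $3\mu=2$, which is absurd.

So each of the three indices $f$ is equivalent to $a$ or $c$, and likewise to $b$ or $d$. If these three indices meet two classes, those classes contain all seven indices. If they lie in one class, that class has at least five elements, and the remaining indices are equivalent by the symmetry of $T$. Either way there are only two classes.

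Call the classes $P$ and $P'$, with $2\le|P|\le3$. For $a,b\in P$ and $c,d\in P'$, the value $T(a,c;b,d)$ does not depend on the indices, so it is nonzero. Thus $[ac]+[bd]+[abcd]=2$. It follows that there are even integers $u_a,v_c$ with
\[
[ac]=u_a+v_c,\qquad[abcd]=2-u_a-u_b-v_c-v_d .
\]

Suppose $P=\{1,2,3\}$. The tetrad $(14,25,36,78)$ has
\[
R=6-2(u_1+u_2+u_3+v_4+v_5+v_6)\equiv2\pmod4 .
\]
By (F4) the sum in parentheses is $2$. Permuting $4,\dots,7$ shows that $v$ is constant. The tetrad $(23,45,67,18)$ has $R=4-2(u_2+u_3)-4v+[4567]$, which lies in $[1,4]$ by (F4). Permuting $1,2,3$ changes this by multiples of $4$, so $u$ is constant. Then $3(u+v)=2$, which is absurd.

We may therefore take $P=\{1,2\}$. Then
\begin{equation}\label{x}
x\in\{18,\dots,78\}\quad\text{or}\quad x=\pm12 .
\end{equation}
This is clear under (a) and (c). Under (b), (F1) gives $T(k,l;c,8)=0$ whenever $k8,l8\in A$. So the five indices of $A$ are equivalent, and $x=-12$.

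For distinct $j,k,l\in P'$ and $a\in P$, the following triples are tight, as are those obtained by exchanging $1$ and $2$:
\begin{equation}\label{tight}
\begin{aligned}
\langle al,jl,kl\rangle&=([aj],[ak],[jk]),\\
\langle12,-jl,-kl\rangle&=([12jl],[12kl],[jk]),\\
\langle1k,jk,2k\rangle&=([1j],[12],[2j]),\\
\langle12,-kl,1j\rangle&=([12kl],[2j],[1jkl]).
\end{aligned}
\end{equation}
Suppose $v_j>v_k$. The first line gives $v_j=v_k+2$ and $[jk]=u_a+v_k+1$. So $u_1=u_2$, and we normalize both to $0$. The second line gives $v_l=-2v_k$ for every other $l$. Since $v_l\in\{v_k,v_k+2\}$, we get $v_k=v_l=0$.

If instead $v$ is constant, normalize it to $0$. The even numbers $u_1,u_2,[12kl]$ have sum $2$ and differ by at most $2$, so they are $2,0,0$ in some order. Up to renumbering, three cases remain.

\smallskip
\textit{Case 1: $u=v=0$.} Applying (F4) to $(12,34,56,78)$ gives $[1278]\le m(78)-2$. Then $\langle12,-67,-78\rangle=(1+m(78),[1278],[68])$ is not tight.

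\smallskip
\textit{Case 2: $u_1=0$, $u_2=2$, $v=0$.} Let $j,k,l,n,p$ be any ordering of $3,\dots,7$. By \eqref{tight}, $[12]=1$. The tight triple
\[
\langle2l,kl,-j8\rangle=(1+m(j8),[2jl8],0)
\]
gives $m(j8)=[2jl8]=1$. So $(1k,2l,np,j8)$ has an odd root and $T=0$. Since $T(1,l;2,k)\ne0$, the tetrad $(12,kl,np,j8)$ is bad, and $[12j8]=2$. Now $\langle12,-jk,-j8\rangle=(0,2,[k8])$ gives $[k8]=1$.

The tetrads $(28,jk,-2k,-j8)$ and $(18,2j,-1j,-28)$ thus have $R=4$. By (F3) and \eqref{x}, $x=\pm12$. Applying (F3) to $(12,j8,-28,-1j)$ gives $[18]\le-1$. The tight triple $\langle12,2j,28\rangle=(m(28)-1,[18],1)$ then forces $[18]=-1$ and $m(28)=1$. As $[18]$ and $[k8]$ are odd, (F1) gives $T(2,j;1,8)=T(2,j;8,k)=0$. Their sum is $T(2,j;1,k)\ne0$, a contradiction.

\smallskip
\textit{Case 3: $u=0$, $v_3=2$, $v_4=\dots=v_7=0$.} Let $k,l,n,p$ be any ordering of $4,\dots,7$, and let $a\in\{1,2\}$. By the last line of \eqref{tight}, the triples $(2,0,[akln])$, $(2,2,[a3kl])$ and $(0,0,[a3kl])$ are tight. So $[akln]=[a3kl]=1$. The tetrads
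\begin{equation}\label{two}
(1k,2l,np,38),\qquad(1k,2l,3n,p8)
\end{equation}
therefore have root multiplicities $2,1,1$.

Consider the tight triple $\langle12,-kp,-p8\rangle=(1+m(p8),[12p8],[k8])$. If $m(p8)=2$, it gives $[k8]\ge1$. If $m(p8)=1$, the second tetrad of \eqref{two} has $T=0$. Then $(12,kl,3n,p8)$ is bad, so $[12p8]=0$ and $[k8]=1$. In both cases $(a8,3k,-ak,-38)$ has $R=3+[k8]\ge4$.

These tetrads and those of \eqref{two} cover all $\pm i8$, so $x=\pm12$ by (F3) and \eqref{x}. Applying (F3) to $(12,kl,np,38)$ gives $[1238]\le-1$. The tight triple $\langle12,-3k,-38\rangle=(m(38)-1,[1238],[k8])$ forces $[1238]=-1$ and $m(38)=1$. Now $(12,kl,np,38)$ and $(1k,2l,np,38)$ both have $T=0$. This contradicts $T(1,l;2,k)\ne0$ and proves Claim 1.

\medskip
Fix a choice satisfying (a) or (b). By Claim 1, $\sigma(ab)+\sigma(cd)=\sigma(ad)+\sigma(cb)$ on $K$. So $\sigma$ agrees on $K$ with a linear function $L$, which is integral on the weights. Subtract $L$ from $\sigma$ and $\sigma'$. Then $\sigma(i8)$ is the value of $T$ on a tetrad $(i8,ab,cd,jk)$. It is $\pm1$ if $m(i8)=2$, and $0$ or $\pm2$ if $m(i8)=1$. The next claim therefore completes the proof.

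\smallskip\noindent
\textit{Claim 2. No $\sigma(i8)$ equals $\pm2$.}

Under (b), the tetrads $(67,18,23,45)$ and $(67,18,-16,-78)$ have $m'$-values $(0,1,1,2)$, so $\sigma'$ sums to zero on both. Subtracting gives $\sigma(78)=0$. Likewise $\sigma(68)=0$. So assume (a), and suppose that the claim fails.

First let $|A|\le1$. We can renumber so that $\sigma(18)=\pm2$, $A\subseteq\{48\}$, and either $x=58$ or (c) holds. Indeed, (c) holds if $x$ is the only $i8$ with $\sigma(i8)=\pm2$. The reflection in $e_1+e_2+e_3+e_8$ carries $\{18,\dots,78\}$ to $\{-23,-13,-12,48,58,68,78\}$. It gives another good choice, whose set $K$ contains the bad tetrad $(18,24,35,67)$. This contradicts Claim 1.

Now let $|A|\ge2$, and renumber so that $\sigma(78)=\pm2$. All tetrads $(78,ab,cd,jk)$ are bad. So the even numbers $[ab78]$ sum to $2$ over each perfect matching of $\{1,\dots,6\}$. Hence $[ab78]=t_a+t_b$ for integers $t_a$ of equal parity with sum $2$.

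If $t_a>t_b$, the tight triple $\langle78,-ac,-bc\rangle=(t_a+t_c,t_b+t_c,[ab])$ shows that $t_a=t_b+2$ and that the other four $t_c$ are equal. Since $\sum t_a=2$, we may assume $t=(2,0,0,0,0,0)$. The same triples then give $[ab]=1$ for all $a,b\le6$.

As $|A|\ge2$, we may assume $28\in A$. Let $j,k,l,n$ be any ordering of $3,\dots,6$. The tight triple $\langle2j,-kl,28\rangle=(3,[j8],[2kl8])$ gives $[2kl8]\ge1$. Applying (F4) to $(28,17,kl,jn)$ gives $[2kl8]=1$, and hence $[j8]=2$. The tight triples
\[
\langle78,-kl,7n\rangle=(0,2,[12j8]),\qquad\langle78,-1j,28\rangle=(3,[27],[12j8])
\]
give $[12j8]=1$ and $[27]=2$.

Finally write $x=i8$ and choose $j\ne i$. The tetrad $(i8,2j,-ij,-28)$ has root multiplicities $2,2,0$ if $i=7$ and $1,2,1$ otherwise. This contradicts (F3).
\end{proof}

\begin{prop}\label{nofilt}
Let $\B$ be a free deformation in which all $J_\beta$ are intervals, all slacks are nonnegative, and all weights have multiplicity at least $9$. Then $\B$ has no saturated free filtration.
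\end{prop}

\begin{proof}
Suppose that $\B=\B_0\supset\B_1\supset\cdots$ is such a filtration, read downwards. Let $\B_n$ be the first term with a weight of multiplicity $6$.

\smallskip\noindent
\textit{Claim 1. For $i\le n$, $\B_i$ is a deformation, its sets $J_\beta$ are intervals, and its pair $(m_i,\sigma_i)$ is admissible.}

We prove the first two assertions, together with \eqref{A} and \eqref{N}, by induction. They hold for $i=0$ by Lemma \ref{ineq}. Assume them for some $i<n$. By Lemmas \ref{slack} and \ref{plane}(1), the next hyperplane removed is not $\{z=0\}$. Let it have direction $\beta$.

All slacks of $\B_{i+1}$ are at least $-1$, so Lemma \ref{ineq} applies to it. Moreover $\beta$ lies in a triangle with positive slacks in $\B_{i+1}$. This follows from Lemma \ref{slack}, applied to $\B_i$ if $\beta$ is a weight and to $\B_{i+1}$ if $\beta$ is a root. So $J_\beta$ remains an interval by Lemma \ref{plane}(2).

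Mixed slacks are nonnegative in $\B_0,\dots,\B_n$. By Lemma \ref{plane}(3), the sum of $\sigma$ over a mixed triangle is $0$ if the perimeter is odd and $\pm1$ if it is even. For each root of a tetrad, $T$ is the total of these sums over the two triangles through that root. This gives \eqref{T} and proves Claim 1.

\smallskip
Let $\B_p$ be the first term in which all weights have multiplicity at most $8$. Multiplicities of weights differ by at most $2$. Hence $0<p<n$, and all weights have multiplicity $7$ or $8$ in $\B_p,\dots,\B_{n-1}$.

\smallskip\noindent
\textit{Claim 2. No tetrad has values $(6,8,8,8)$ in $\B_n$, or $(9,7,7,7)$ in $\B_{p-1}$.}

By \eqref{table}, such a tetrad has $q=6$. Lowering any one of its seven multiplicities in the first case, or raising one in the second, violates \eqref{table}.

In the first case, consider the next step that removes a hyperplane of the corresponding localization. That hyperplane is not $\{z=0\}$, by Lemma \ref{plane}(1). Lemma \ref{ineq} still applies to the span afterwards, a contradiction. In the second case, consider the last earlier step that changed the localization. There is one, since all weights began with multiplicity at least $9$. The term preceding it contradicts Claim 1. This proves Claim 2.

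\smallskip
Apply Proposition \ref{key} to $(m_{n-1}-2\nu,\sigma_{n-1})$ and $(m_n-2\nu,\sigma_n)$. Apply it again to $(3\nu-m_p,\sigma_p)$ and $(3\nu-m_{p-1},\sigma_{p-1})$. We obtain linear functions $L,L'$ such that, on the weights,
\[
|\sigma_{n-1}-L|=m_{n-1}-7,\qquad|\sigma_p-L'|=8-m_p .
\]
Between $\B_p$ and $\B_{n-1}$, the interval of a weight either stays the same or loses one endpoint. In the second event $m$ falls from $8$ to $7$ and $\sigma$ changes by $\pm1$. In every case $|L-L'|=1$ on that weight.

Put $c_i:=(L-L')(e_i)$. Then $c_i+c_j=\pm1$ for all $i\ne j$, and these $28$ numbers have sum zero. The $c_i$ take at most two values, and distinct values differ by $2$. They cannot both be repeated, since two of the sums would then differ by $4$. So seven of the $c_i$ are equal, and $21$ of the $28$ signs agree. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nif}]
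Let $\A\supseteq\Shi^3$ be an ideal-Shi arrangement. For some $\mu\ge6$, each positive root of $E_8$ contributes $\mu$ or $\mu+1$ consecutive hyperplanes to $\A$. Suppose that $\A\setminus\{H\}$ is free. We show that $\A\cap H$ has no saturated free filtration, which implies the theorem.

By Lemma \ref{plane}(1), applied to a subsystem $A_2$, we have $H\ne H_z$. So $H=H_\alpha^j$, and $\A\cap H$ is a free deformation. Its sets $J_\beta$ for roots $\beta$ are intervals of size $\mu$ or $\mu+1$.

A weight $w$ comes from a subsystem $A_2$ containing $\alpha$, and $J_w$ is the union of two intervals of size at least $\mu$. Applying Lemma \ref{plane}(1) and Theorem \ref{terao}(2) to this localization gives
\[
9\le\lfloor3\mu/2\rfloor\le m(w)\le\lfloor3\mu/2\rfloor+2<2\mu .
\]
So the two intervals overlap, $J_w$ is an interval, and all slacks are positive. Proposition \ref{nofilt} applies.
\end{proof}

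\begin{proof}[Proof of Theorem \ref{neg}]
By Lemma \ref{link}, a saturated free filtration of an ideal-Shi restriction of level $k$ extends to one of $\Cat^k\cap H_\alpha^k$. The arrangement $\Cat^k\setminus\{H_\alpha^k\}$ is free, because $-\alpha$ is conjugate to the highest root. For $k\ge3$ this contradicts what we have just proved.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} T. Abe, Divisionally free arrangements of hyperplanes. Invent. Math. 204 (2016).
\bibitem{ABCHT} T. Abe, M. Barakat, M. Cuntz, T. Hoge and H. Terao, The freeness of ideal subarrangements of Weyl arrangements. J. Eur. Math. Soc. 18 (2016).
\bibitem{AT2} T. Abe and H. Terao, The freeness of Shi--Catalan arrangements. European J. Combin. 32 (2011).
\bibitem{AT} T. Abe and H. Terao, Free filtrations of affine Weyl arrangements and the ideal-Shi arrangements. J. Algebraic Combin. 43 (2016).
\bibitem{ATW} T. Abe, H. Terao and A. Wakamiko, Equivariant multiplicities of Coxeter arrangements and invariant bases. Adv. Math. 230 (2012).
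\bibitem{ATr} T. Abe and T. N. Tran, Worpitzky-compatible sets and the freeness of arrangements between Shi and Catalan. arXiv:2403.17274.
\bibitem{AY} T. Abe and M. Yoshinaga, Coxeter multiarrangements with quasi-constant multiplicities. J. Algebra 322 (2009).
\bibitem{AY2} T. Abe and M. Yoshinaga, Free arrangements and coefficients of characteristic polynomials. Math. Z. 275 (2013).
\bibitem{Ath} C. A. Athanasiadis, On free deformations of the braid arrangement. European J. Combin. 19 (1998).
\bibitem{BC} M. Barakat and M. Cuntz, Coxeter and crystallographic arrangements are inductively free. Adv. Math. 229 (2012).
\bibitem{CRS} M. Cuntz, G. R\"ohrle and A. Schauenburg, Arrangements of ideal type are inductively free. Internat. J. Algebra Comput. 29 (2019).
\bibitem{DiP} M. DiPasquale, Inequalities for free multi-braid arrangements. Proc. Amer. Math. Soc. 146 (2018).
\bibitem{ER} P. H. Edelman and V. Reiner, Free arrangements and rhombic tilings. Discrete Comput. Geom. 15 (1996).
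\bibitem{HR} T. Hoge and G. R\"ohrle, Some remarks on free arrangements. arXiv:1903.01438.
\bibitem{MRT} P. M\"ucksch, G. R\"ohrle and T. N. Tran, Flag-accurate arrangements. arXiv:2302.00343.
\bibitem{OT} P. Orlik and H. Terao, \textit{Arrangements of Hyperplanes}. Springer, 1992.
\bibitem{Shi} J.-Y. Shi, The number of $\oplus$-sign types. Quart. J. Math. Oxford 48 (1997).
\bibitem{Wak} A. Wakamiko, Bases for the derivation modules of two-dimensional multi-Coxeter arrangements and universal derivations. Hokkaido Math. J. 40 (2011).
\bibitem{Y} M. Yoshinaga, Characterization of a free arrangement and conjecture of Edelman and Reiner. Invent. Math. 157 (2004).
\bibitem{Y2} M. Yoshinaga, On the extendability of free multiarrangements. arXiv:0710.5044.
\end{thebibliography}

\end{document}
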